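\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\def\phi{\varphi}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Zero temperature limits of analytic potentials]{Zero temperature limits of analytic potentials in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

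\begin{abstract}
We study the equilibrium states of the geodesic flow at low temperature. On every non-elementary pinched negatively curved manifold, compact or not, we find real-analytic potentials with no zero temperature limit. Their equilibrium states move back and forth between a closed geodesic and the same geodesic run backwards. This behaviour is stable: it occurs on an open subset of an affine subspace of finite codimension in the space of $C^r$ potentials. On surfaces three linear conditions are enough, so divergence is unavoidable in an open set of three-parameter families. The same is true for the doubling map, where we obtain trigonometric polynomials with no zero temperature limit.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hyperbolic dynamical system and a H\"older potential $\phi$. At inverse temperature $t$ the system is described by the equilibrium state $m_{t\phi}$, the invariant probability measure which maximizes $h(\mu)+t\int\phi\,d\mu$. The accumulation points of $m_{t\phi}$ as $t\to+\infty$ are the \emph{ground states at zero temperature} of $\phi$. We denote the set they form by $\cG_\phi$. On a compact space they are maximizing measures, that is, they attain
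$$\beta(\phi):=\sup_\mu\int\phi\,d\mu .$$
A basic problem in ergodic optimization is to decide when $\cG_\phi$ is a single measure, so that the zero temperature limit exists. We refer to \cite{j} for a survey.

The limit exists for every locally constant potential on a subshift of finite type (see \cite{bre,le05,cgu}). It also exists for typical potentials, since these have only one maximizing measure. In many situations this measure is known to be periodic (see \cite{c,hlmxz,hkl}, and \cite{gsz} for analytic potentials on the circle).

The limit may fail to exist. This was shown by van Enter and Ruszel \cite{ver} for continuous spins, and by Chazottes and Hochman \cite{ch} for a Lipschitz potential on the full shift. Further symbolic examples appear in \cite{crl,bgt}. Riquelme and Velozo \cite{rv} constructed Lipschitz examples for the geodesic flow on any non-elementary pinched negatively curved manifold. Outside the uniformly hyperbolic setting there are examples for the geometric potential of quadratic-like maps, which is singular at the critical point \cite{crl2}.

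All these constructions make adjustments at infinitely many scales, one for each change in the equilibrium state. This raises two questions. Can the limit fail to exist for a potential with no freedom at small scales, such as an analytic function or a trigonometric polynomial? And does divergence require infinitely many coincidences, so that it would never be seen in a generic family with finitely many parameters? The examples of \cite{ch,crl,rv} rely on nested invariant sets of positive entropy. This mechanism is poorly suited to the analytic category: for a non-trivial analytic potential over the doubling map, every maximizing measure has zero entropy \cite{gs}.

In this work we answer both questions. Let $M$ be a complete non-elementary manifold with pinched negative curvature and let $X=T^1M$ (see Section \ref{prelim} for the precise setting). We write $C^r_0(X)$ for the Banach space of $C^r$ functions whose derivatives up to order $r$ vanish at infinity. If $M$ is closed this is just $C^r(X)$. Given a closed orbit $\cO$ of the geodesic flow, let $\mu_\cO$ be its invariant probability measure and let $-\cO$ be the orbit with reversed direction. The segment joining two measures is denoted by $[\mu,\nu]$.

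\begin{theorem}\label{main:a}
Fix a real-analytic structure on $X$. There exist a real-analytic potential $\phi$ vanishing at infinity and a closed orbit $\cO$ such that
$$\cG_\phi=[\mu_{\cO},\mu_{-\cO}].$$
In particular $(m_{t\phi})_t$ diverges. If $M$ is closed, there is also a finite sum of eigenfunctions of the Laplacian of $X$ with this property.
\end{theorem}

As far as we know, these are the first analytic examples for a uniformly hyperbolic system. We deduce Theorem \ref{main:a} from the next result, which says that divergence has finite codimension.

\begin{theorem}\label{main:b}
There exist an integer $r$, a closed orbit $\cO$, a closed affine subspace $\cH\subseteq C^r_0(X)$ of finite codimension and a non-empty open subset $\cU$ of $\cH$ such that $\cG_\phi=[\mu_{\cO},\mu_{-\cO}]$ for every $\phi\in\cU$. Moreover, there are $\rho>1$ and $b_+,b_->0$ such that
$$\lim_{N\to+\infty}m_{b_\pm\rho^N\phi}=\mu_{\pm\cO}\qquad\text{for every }\phi\in\cU.$$
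\end{theorem}

The codimension cannot be zero, because a generic potential has a unique maximizing measure. In low dimension it is very small.

\begin{theorem}\label{main:c}
If $M$ is a surface, there exist a closed orbit $\cO$, a closed linear subspace $\cH\subseteq C^3_0(X)$ of codimension three and a non-empty open subset $\cU$ of $\cH$ such that $\cG_\phi=[\mu_{\cO},\mu_{-\cO}]$ for every $\phi\in\cU$.
\end{theorem}

\begin{theorem}\label{main:d}
Consider the map $x\mapsto2x$ on $\R/\Z$, and let $\cO=\{1/7,2/7,4/7\}$. There is a non-empty open subset of a closed linear subspace of codimension three in $C^2(\R/\Z)$ on which $\cG_\phi=[\mu_{\cO},\mu_{-\cO}]$. In particular, there are trigonometric polynomials with no zero temperature limit.
\end{theorem}

In these two cases there is an open set of three-parameter families of potentials, each of which contains a potential with divergent equilibrium states (see Corollary \ref{cor:fam}). We do not know whether three is optimal.

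Let us describe the mechanism. The orbits $\cO$ and $-\cO$ are both maximizing, and each has a homoclinic orbit which costs nothing. These are the three linear conditions. Two homoclinic excursions separated by $n$ turns around the closed orbit repel each other with an energy of order $\kappa^n$, where $\kappa<1$. At inverse temperature $t$ the excursions are therefore free as long as they are $N\approx\log t/|\log\kappa|$ turns apart, and each side gains a pressure of order $\log N/N$. Turns are counted by integers, so this threshold advances in steps as $t$ grows. We interlace the steps of the two sides, and then the lead changes at every step. The lead is only of order $\log N/N^2$, but the coupling between the sides is exponentially small in $t$, so the leading side takes almost all the mass.

The competition between two invariant sets goes back to \cite{ch}, and the reversal of geodesics was used in \cite{rv} to produce non-ergodic ground states. Selection between two fixed points is studied through sums over excursions in \cite{le12,bgt}. The periodic term in Lemma \ref{lem:sign} is of a kind familiar from the asymptotics of harmonic sums \cite{fgd}.

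\medskip
\noindent{\bf Structure of the paper:} Section \ref{prelim} contains the facts we need on the geodesic flow and on the dynamics near a closed orbit. In Section \ref{sec:sel} we determine which of two closed orbits is selected at a given low temperature, assuming an estimate on the cost of excursions. In Section \ref{sec:con} we construct potentials satisfying this estimate and prove the four theorems.

\section{Preliminaries}\label{prelim}

The letters $C$ and $c$ denote positive constants which may change from line to line. They never depend on the orbit under consideration or on the temperature.

\subsection{Geometry}
As in \cite{pps,rv}, $M$ is a smooth complete Riemannian manifold whose sectional curvatures lie between two negative constants and have bounded first derivatives, and $\pi_1(M)$ is non-elementary. We give $X$ the Sasaki metric. We denote the geodesic flow by $(g_t)$ and the flip by $\iota(x)=-x$, so that $\iota\circ g_t=g_{-t}\circ\iota$.

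Fix a closed orbit $\cO'$ of period $q'$, and a closed orbit $\cO$ of least period $q>q'$ whose geodesic preserves orientation. To find $\cO$, take two orientation-preserving generators $\alpha_1,\alpha_2$ of a Schottky subgroup of $\pi_1(M)$ and use the element $\alpha_1^n\alpha_2$, which is primitive for large $n$. Fix $o\in\cO$ and a small smooth disc through $o$ transverse to the flow. Let $T$ be the Poincar\'e map of $\cO$ on this disc, and $W^s_{loc}$ an arbitrarily small local stable manifold of $T$ at $o$.

An orbit $\Gamma\neq\cO$ is \emph{homoclinic} to $\cO$ if, for $x\in\Gamma$, there are $a_\pm\in\R$ with $d(g_tx,g_{t+a_\pm}o)\to0$ as $t\to\pm\infty$. Its \emph{delay} is $\ell(\Gamma)=a_--a_+\in\R/q\Z$. In negative curvature all homoclinic orbits are transverse.

\begin{lemma}\label{lem:hom}
There are homoclinic orbits $\Gamma_k$ such that $\ell(\Gamma_{k+1})\ne\ell(\Gamma_k)$ for all large $k$, and points $y_k\in\Gamma_k\cap W^s_{loc}$ which converge to a point $y_\infty\neq o$.
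\end{lemma}

\begin{proof}
Let $\alpha,\alpha'\in\pi_1(M)$ represent $\cO,\cO'$. Their attracting and repelling fixed points $\alpha^\pm,\alpha'^\pm$ are four distinct points at infinity. Let $\Gamma_k$ be the projection of the geodesic from $\alpha'^{-k}\alpha^-$ to $\alpha^+$. These geodesics converge to the one from $\alpha'^-$ to $\alpha^+$, which gives the points $y_k$.

Fix a point $w$ on the axis of $\alpha$. Then
$$\ell(\Gamma_k)\equiv\lim_{n\to+\infty}\big(d(\alpha^{-n}w,\alpha'^k\alpha^nw)-2nq\big)\pmod q.$$
The segment from $\alpha^{-n}w$ to $\alpha'^k\alpha^nw$ follows the axis of $\alpha'$ for $k-O(1)$ periods. In the middle of this stretch it is exponentially close to the axis, uniformly in $n$. Replacing $k$ by $k+1$ therefore increases its length by $q'+o(1)$. Since $0<q'<q$, the lemma follows.
\end{proof}

\subsection{Thermodynamic formalism}
The pressure of a bounded potential is $P(\phi)=\sup_\mu\{h(\mu)+\int\phi\,d\mu\}$, and the topological entropy $P(0)$ is finite. Following \cite{rv}, let $\F$ be the set of H\"older potentials which vanish at infinity and satisfy $\beta(\phi)>0$. We take accumulation points in the vague topology, for which the invariant sub-probability measures form a compact metrizable space. The next statement is Theorem 1.3 and Lemma 4.2 in the arXiv version of \cite{rv}. For convex cocompact manifolds it is classical.

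\begin{theorem}\label{thm:rv}
Let $\phi\in\F$. For all large $t$ the potential $t\phi$ has a unique equilibrium state $m_{t\phi}$, which depends continuously on $t$. Every element of $\cG_\phi$ is a maximizing probability measure.
\end{theorem}

By uniqueness $m_{t\phi}$ is ergodic, and by continuity $\cG_\phi$ is connected.

\subsection{Normal forms}\label{ss:nf}
Write vectors tangent to the disc at $o$ as $x=(s,u)$, according to the stable and unstable splitting. Choose an adapted Euclidean norm, and constants $\theta<1$ and $\Lambda>0$, such that $D_oT$ on the stable space and $D_oT^{-1}$ on the unstable space have norm less than $\theta$, and $\|D_oT^{\pm1}\|<e^\Lambda$.

We use the following theorem of Sternberg (see \cite{st} and \cite[Section 6.6]{kh}). For each finite $r$, there is a $C^r$ chart centered at $o$ and tangent to the identity in which $T$ is a polynomial map commuting with the semisimple part of $D_oT$. In such a chart the invariant manifolds are $\{u=0\}$ and $\{s=0\}$. We restrict the chart to a box $B=\{|s|,|u|\le\delta_0\}$ so small that $\|DT^{\pm1}\|\le e^\Lambda$ on $B$, and every orbit segment $x_k=(s_k,u_k)=T^kx_0$, $0\le k\le n$, contained in $B$ satisfies
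\begin{equation}\label{eq:box}
e^{-\Lambda k}|s_0|\le|s_k|\le\theta^k|s_0|,\qquad|u_k|\le\theta^{n-k}|u_n|.
\end{equation}
We take $W^s_{loc}=B\cap\{u=0\}$. Choose complex linear coordinates which diagonalize the semisimple part of $D_oT$. The \emph{weight} of a coordinate is its eigenvalue, and the weight of a monomial is the product of the weights of its factors. The next lemma gives a function which reads off the length of an orbit segment from its last point.

\begin{lemma}\label{lem:zeta}
Suppose that a coordinate of weight $\lambda$ does not vanish at $y\in W^s_{loc}$, and let $z'=T^jy$ for some $j\ge0$. There is a complex polynomial $\zeta$ such that every orbit segment $x_0,\dots,x_n$ in $B$, with $n\ge1$, satisfies
$$|\zeta(x_n)-\lambda^n|\le Cn^C|\lambda|^n\big(|x_0-z'|+\theta^n\big).$$
\end{lemma}

\begin{proof}
Let $\xi$ be the vector of all monomials of weight $\lambda$ and degree at most $K$. Composition with $T$ preserves weights and does not lower degrees. Hence $\xi\circ T=A\xi+R$, where $\lambda$ is the only eigenvalue of the matrix $A$, and $R$ consists of monomials of weight $\lambda$ and degree greater than $K$. In a monomial of weight $\lambda$ the degrees in $s$ and in $u$ are comparable, up to an additive constant. For large $K$ we thus have $|R|\le C(|s||u|)^{K'}$ with $\theta^{K'}<\theta|\lambda|$. Since $\|A^n\|\le Cn^C|\lambda|^n$, it follows from \eqref{eq:box} that
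$$\xi(x_n)=A^n\xi(z')+O\big(n^C|\lambda|^n(|x_0-z'|+\theta^n)\big).$$
As $R$ vanishes on $W^s_{loc}$, we have $\xi(z')=A^j\xi(y)\neq0$. The non-zero vectors among $(A-\lambda)^i\xi(z')$, $i\ge0$, are linearly independent. Take a linear form $l$ equal to $1$ on the first of them and to $0$ on the others. Then $l(A^n\xi(z'))=\lambda^n$, and we set $\zeta=l\circ\xi$.
\end{proof}

\section{Selection between two closed orbits}\label{sec:sel}

\subsection{Coding by excursions}\label{ss:code}
Fix a chart as above, and apply Lemma \ref{lem:hom}. Choose a coordinate which does not vanish at $y_\infty$, and let $\lambda$ be its weight. Fix $k$ so large that this coordinate vanishes at neither $y_k$ nor $y_{k+1}$, and $\ell(\Gamma_k)\neq\ell(\Gamma_{k+1})$. Define
$$\cO_\pm=\pm\cO,\qquad\mu_\pm=\mu_{\cO_\pm},\qquad\Gamma_+=\Gamma_k,\qquad\Gamma_-=\iota\Gamma_{k+1},$$
and let $Y$ be the union of these four orbits. It is a compact hyperbolic set.

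Let $S_+=\{|s|,|u|\le\delta\}$, $S_-=\iota S_+$ and $S=S_+\cup S_-$. We also write $T$ for the Poincar\'e map of $\cO_-$. We choose $\delta$ small and such that the following hold. The points $y_k,y_{k+1}$ are outside $S$, and $Y$ misses $\partial S$. The orbit segment from $x\in S$ to $Tx$ does not meet $S$ in its interior. Finally, $\Gamma_\pm\cap S$ consists of two sequences $(T^{-j}z_\pm)_{j\ge0}$ and $(T^jz'_\pm)_{j\ge0}$ in $S_\pm$. Thus $\Gamma_\pm$ leaves $S$ at $z_\pm$ and comes back at $z'_\pm$.

A \emph{sojourn} of length $n\ge0$ on the side $\sigma\in\{+,-\}$ is a maximal sequence $x_0,Tx_0,\dots,T^nx_0$ in $S_\sigma$, together with the orbit segment through these points. A \emph{transition} is the orbit segment from the end of a sojourn to the beginning of the next one. Fix small neighborhoods $V_\pm$ of $z_\pm$ in $S_\pm$, on which the first return map $G$ to $S$ is a diffeomorphism onto a neighborhood of $z'_\pm$. A transition is \emph{good} if it starts in $V_+\cup V_-$, and \emph{bad} otherwise. Suppose that a good transition starts at $x\in V_+$ and joins sojourns of lengths $n$ and $n'$. By transversality and \eqref{eq:box},
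\begin{equation}\label{eq:good}
|x-z_+|\le C\big(|s(x)|+|u(Gx)|\big)\le C\theta^{\min\{n,n'\}}.
\end{equation}

The map $T$ sends the compact set $(Y\cap S)\setminus\{z_+,z_-\}$ into the interior of $S$. Hence $Y$ has a neighborhood $U$ in which no bad transition starts, and whose points reach $S$ in bounded time. Fix a smooth function $\Psi:X\to[0,1]$ which vanishes near $Y$ and equals $1$ outside a compact subset of $U$. Then $\Psi=1$ on the orbits which miss $S$, and
\begin{equation}\label{eq:bad}
\text{the integral of $\Psi$ along a bad transition of duration $d$ is at least $c(1+d)$.}
\end{equation}

An orbit is \emph{coded} if it is a bi-infinite succession of sojourns and transitions. By recurrence, an ergodic measure other than $\mu_\pm$ is carried either by coded orbits or by orbits which miss $S$. To the $j$th sojourn of a coded orbit and the transition following it we attach the \emph{letter} $A_j=(\sigma_j,n_j,\gamma_j)$. Here $\sigma_j$ and $n_j$ are the side and the length of the sojourn. If the transition is good we put $\gamma_j=*$. If it is bad, $\gamma_j$ records $\sigma_{j+1}$ and the homotopy class of its projection to $M$, relative to a small ball around the foot point of $o$. Set $|*|=0$, and for $\gamma\ne*$ let $|\gamma|$ be the infimum of the durations of the transitions of type $\gamma$.

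Let $D_j$ be the total duration of the $j$th sojourn and the following transition, and put $n_j^*=\min\{n_{j-1},n_j,n_{j+1}\}$. We call a sojourn \emph{inner} if both adjacent transitions are good. The coding has the following properties.

\begin{itemize}
\item[(C1)] The sequence of letters determines the orbit, and $\#\{\gamma:|\gamma|\le d\}\le Ce^{Cd}$.
\item[(C2)] On either side, every bi-infinite sequence of sufficiently large integers is the sequence $(n_j)$ of an orbit whose transitions are all good.
\item[(C3)] We have $D_j\ge n_jq-C$. For inner sojourns, $D_j=n_jq+\ell_{\sigma_j}+o(1)$ as $n_j^*\to+\infty$, where $\ell_+,\ell_-$ are real numbers with $\ell_+-\ell_-\notin q\Z$.
\end{itemize}

Indeed, two geodesics with the same letters have lifts with the same endpoints at infinity, and the orbits of $\pi_1(M)$ grow at most exponentially. This gives (C1). Property (C2) is the shadowing lemma for $Y$. For (C3), note that the $k$th turn of a sojourn of length $n$ takes time $q+O(\theta^{\min\{k,n-k\}})$. The asymptotic formula then follows from \eqref{eq:good} and dominated convergence, with $\ell_\pm$ representing the delay of $\Gamma_\pm$.

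\subsection{Admissible potentials}
We now isolate the estimate on the cost of excursions that our potentials will satisfy.

\begin{definition}\label{def:adm}
Let $J_\pm(n)=c_\pm n^a\kappa^n$, where $c_\pm>0$, $a\in\{0,1\}$ and $0<\kappa<1$. Let $\phi$ be a H\"older potential vanishing at infinity, with $\beta:=\int\phi\,d\mu_+=\int\phi\,d\mu_->0$, and set $\Phi=\beta-\phi$. We say that $\phi$ is \emph{admissible with profile $J_\pm$} if $\Phi\ge c$ on the orbits which miss $S$, and if along coded orbits there are numbers $E_j,B_j\ge0$, defined measurably and equivariantly, with these properties.
\begin{itemize}
\item[(A1)] The integral of $\Phi$ over any block of consecutive letters differs by at most $C$ from the corresponding sum of the numbers $E_j+B_j$.
\item[(A2)] We have $B_j=0$ if $\gamma_j=*$, and $B_j\ge c(1+|\gamma_j|)$ otherwise.
\item[(A3)] If the $j$th sojourn is inner, then $E_j\ge ce^{-Cn_j}$. If in addition $n_j^*\ge C$, then
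$$\left|\frac{E_j}{J_{\sigma_j}(n_j)}-1\right|\le C\left(\frac1{n_j}+n_j^C\theta^{n_j^*}\right).$$
\end{itemize}
\end{definition}

For $b>0$ define
$$Q(b)=\sum_{j\in\Z}\big(1_{\{j\ge0\}}-e^{-b\kappa^j}\big),\qquad F_\pm(b)=\ell_\pm+q\,Q(bc_\pm).$$
The function $Q$ is a smoothed staircase in $\log b$. One should think of $Nq+F_\sigma(b)$ as the shortest affordable time between two excursions on the side $\sigma$, at inverse temperature $bN^{-a}\kappa^{-N}$. The side with the shorter time is selected.

\begin{proposition}\label{prop:sel}
Let $\phi$ be admissible. Then $\phi\in\F$, and its maximizing measures form the segment $[\mu_+,\mu_-]$. If $F_\sigma(b)<F_{-\sigma}(b)$ and $t_N=bN^{-a}\kappa^{-N}$, then $m_{t_N\phi}$ converges to $\mu_\sigma$.
\end{proposition}

Before proving this we check that both inequalities can occur for the same potential.

\begin{lemma}\label{lem:sign}
There is a non-empty open interval $I\subseteq(0,+\infty)$, depending only on $\kappa$, $q$ and $\ell_\pm$, such that $F_+-F_-$ takes both signs whenever $c_+/c_-\in I$.
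\end{lemma}

\begin{proof}
Put $L=-\log\kappa$. Since $Q(b/\kappa)=Q(b)+1$, the function $\Pi(y)=Q(e^{Ly})-y$ has period $1$. Moreover $1+\Pi'(y)=\sum_jf(y-j)$, where $f(y)=Le^{Ly}\exp(-e^{Ly})$. The first Fourier coefficient of $\Pi'$ is therefore
$$\int_\R f(y)e^{-2\pi iy}\,dy=\int_0^\infty w^{-2\pi i/L}e^{-w}\,dw.$$
This is a value of the Gamma function, so it is not zero. Let $\Delta=(\ell_--\ell_+)/q$, which is not an integer. If $c_+/c_-=e^{L\Delta}$ and $bc_-=e^{Ly}$, then
$$F_+(b)-F_-(b)=q\big(\Pi(y+\Delta)-\Pi(y)\big).$$
This function of $y$ has mean zero and a non-zero first Fourier coefficient. It takes both signs, and by continuity the same is true for nearby ratios.
\end{proof}

Since $\cG_\phi$ is a connected set of maximizing measures, Proposition \ref{prop:sel} and Lemma \ref{lem:sign} give the following.

\begin{corollary}\label{cor:osc}
If $\phi$ is admissible and $c_+/c_-\in I$, then $\cG_\phi=[\mu_+,\mu_-]$.
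\end{corollary}

\subsection{The pressure to second order}
Let $p_N>0$ be the solution of $e^{-Nqp}=1-e^{-qp}$. Then $Nqp_N\sim\log N$, and in particular $1/N=o(p_N)$. For $y\in\R$ set
$$p_N(y)=p_N\Big(1-\frac y{Nq}\Big).$$

\begin{lemma}\label{lem:sum}
Let $\ell_N\to\ell$, and let $e_N:\Z_{\ge0}\to[0,+\infty]$ satisfy $e_N(N+j)\to b\kappa^j$ for each $j\in\Z$. Assume that $e_N(N+j)\le C\kappa^{j/2}$ for $j\ge0$, and that $e_N(N-j)\ge\min\{N,c\kappa^{-j}\}$ for $0<j\le N$. Then, for each $y\in\R$,
$$\sum_{n\ge0}\exp\big(-e_N(n)-p_N(y)(nq+\ell_N)\big)=1+p_N\big(y-\ell-qQ(b)+o(1)\big).$$
\end{lemma}

\begin{proof}
Write $p=p_N(y)$. The sum is equal to
$$\frac{e^{-Nqp}}{1-e^{-qp}}\;e^{-p\ell_N}\Big(1-(1-e^{-qp})\sum_{j\ge-N}\big(1_{\{j\ge0\}}-e^{-e_N(N+j)}\big)e^{-jqp}\Big).$$
The first factor is $\exp(p_Ny+O(1/N))$. In the inner sum, the terms with $e_N\ge N$ contribute at most $Ne^{-N+Nqp}=o(1)$. By dominated convergence the remaining terms add up to $Q(b)+o(1)$. Expanding the product gives the result.
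\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sel}]
Let $\nu$ be an ergodic measure carried by coded orbits. The first points of the sojourns form a cross-section, on which the letters are a stationary process. Denote its expectation by $\E$ and its entropy by $\mathbf h$. By (A1), (C1) and Abramov's formula,
\begin{equation}\label{eq:abr}
\int\Phi\,d\nu=\frac{\E[E_0+B_0]}{\E[D_0]},\qquad h(\nu)=\frac{\mathbf h}{\E[D_0]}.
\end{equation}
By (A2) and (A3) the first number is positive. Thus $\int\Phi\,d\nu>0$ for every ergodic $\nu\ne\mu_\pm$. This shows that $\beta(\phi)=\beta>0$ and identifies the maximizing measures.

Fix $\e>0$, write $t=t_N$ and $F_\pm=F_\pm(b)$, and let $N$ be large. Observe that
$$tJ_\pm(N+j)=bc_\pm(1+j/N)^a\kappa^j.$$

\smallskip
\noindent\emph{Lower bound.} Put $e(n)=+\infty$ for $n<N/2$, and
$$e(n)=tJ_\sigma(n)\big(1+C/n+Cn^C\theta^{N/2}\big)\quad\text{for }n\ge N/2.$$
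Consider an orbit on the side $\sigma$ with only good transitions and with all $n_j\ge N/2$. By (A3) and (C3) it satisfies $tE_j\le e(n_j)$ and $D_j\le n_jq+\ell_\sigma+\e_N$, for some sequence $\e_N\to0$. Let $p=p_N(F_\sigma+\e)$. By Lemma \ref{lem:sum}, the weights $\exp(-e(n)-p(nq+\ell_\sigma+\e_N))$ have sum $Z\ge1$. Choose the $n_j$ independently, with probabilities proportional to these weights. By (C2) this defines an invariant measure, for which
$$\mathbf h-t\,\E[E_0]-p\,\E[D_0]\ge\log Z\ge0.$$
It follows from \eqref{eq:abr} that
\begin{equation}\label{eq:low}
P(t\phi)-t\beta\ge p_N(F_\sigma+\e)>0.
\end{equation}

\smallskip
\noindent\emph{Upper bound.} By \eqref{eq:low} the equilibrium state $m_{t\phi}$ is not $\mu_\pm$. Nor is it carried by orbits which miss $S$, since then $P(t\phi)-t\beta\le P(0)-ct<0$. Hence \eqref{eq:abr} applies to $\nu=m_{t\phi}$.

Choose $\eta\in(0,1)$ so small that, by (A3), every inner sojourn with $n_j<\eta N$ satisfies $tE_j\ge e^{cN}$. Call a letter $(\pm,n,\gamma)$ \emph{regular} if $\gamma=*$ and $n\ge\eta N$. Let $p_\pm=p_N(F_\pm-\e)$, and let $\e_N\to0$ slowly. Define
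$$e_\pm(n)=\min\{N,(1-\e_N)tJ_\pm(n)\}\quad\text{for }\eta N\le n\le2N,$$
and put $e_\pm(n)=0$ for $n>2N$ and $e_\pm(n)=+\infty$ for $n<\eta N$. To the letter $A=(\pm,n,\gamma)$ we assign the number
$$w(A)=\begin{cases}e_\pm(n)+p_\pm(nq+\ell_\pm-\e_N)&\text{if $A$ is regular,}\\ N(1+|\gamma|)+p_\pm nq&\text{otherwise.}\end{cases}$$
By Lemma \ref{lem:sum} and (C1), the sum of $e^{-w(A)}$ over the letters of either side is at most $1-p_N(\e+o(1))+O(Ne^{-N})$, which is less than $1$. The side $\sigma_0$ is determined by $A_{-1}$. The Gibbs inequality, applied on each side, thus gives
\begin{equation}\label{eq:gibbs}
\mathbf h\le H(A_0\mid\sigma_0)\le\E[w(A_0)].
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\E[w(A_0)]\le\E\big[t(E_0+B_0)+p_{\sigma_0}D_0\big].
\end{equation}
In particular the entropies in \eqref{eq:gibbs} are finite.

If $A_{j-1},A_j,A_{j+1}$ are all regular, then $w(A_j)\le tE_j+p_{\sigma_j}D_j$ by (A3) and (C3). Call the remaining indices $j$ \emph{exceptional}. For these, (C3) gives
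\begin{equation}\label{eq:deficit}
w(A_j)-p_{\sigma_j}D_j\le2N(1+|\gamma_j|).
\end{equation}
Call $i$ \emph{expensive} if $A_i$ is not regular and $t(E_i+B_i)\ge e^{cN}(1+|\gamma_i|)$. By (A2), $i$ is expensive whenever $\gamma_i\ne*$. If $A_i$ is not regular and $\gamma_i=*$, then either $\gamma_{i-1}\neq*$ or, by the choice of $\eta$, the index $i$ is expensive. So every exceptional index is within distance two of an expensive one, and is itself expensive if $\gamma_j\ne*$. Charge the quantity \eqref{eq:deficit} to a nearest expensive index. Each expensive index $i$ receives at most $10N(1+|\gamma_i|)$, which is less than $t(E_i+B_i)$. This proves \eqref{eq:claim}.

Let $f_\pm=\E[D_01_{\{\sigma_0=\pm\}}]/\E[D_0]$ be the proportion of time spent on each side. Combining \eqref{eq:abr}, \eqref{eq:gibbs} and \eqref{eq:claim} we obtain
\begin{equation}\label{eq:up}
P(t\phi)-t\beta\le f_+\,p_N(F_+-\e)+f_-\,p_N(F_--\e).
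\end{equation}

\smallskip
\noindent\emph{Conclusion.} The function $y\mapsto p_N(y)$ is affine and decreasing. Hence \eqref{eq:low} and \eqref{eq:up} imply that $f_+F_++f_-F_--\e\le F_\sigma+\e$, that is,
$$f_{-\sigma}\le\frac{2\e}{F_{-\sigma}-F_\sigma}.$$
Since $\e$ was arbitrary, $f_{-\sigma}\to0$ as $N\to+\infty$. Near $\cO_{-\sigma}$, every point of a coded orbit belongs to a sojourn on the side $-\sigma$. So the accumulation points of $(m_{t_N\phi})_N$ give no mass to $\cO_{-\sigma}$. By Theorem \ref{thm:rv} they lie in $[\mu_+,\mu_-]$, and therefore they all equal $\mu_\sigma$.
\end{proof}

\section{Non-unique ground states at zero temperature}\label{sec:con}

It remains to construct admissible potentials. We describe the constructions on the side $+$ and write $z,z',V$ for $z_+,z'_+,V_+$. For the side $-$, we do the same with $\Gamma_{k+1}$ and the flipped potential, and then apply $\iota$. This is legitimate because (A1)--(A3) are unchanged by time reversal, up to an indexing of the transitions.

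\subsection{Surfaces}
Here $s$ and $u$ are real. The eigenvalues of $D_oT$ are $\lambda$ and $\lambda^{-1}$, with $0<\lambda<1$ because the geodesic preserves orientation. In a $C^3$ normal form,
$$T(s,u)=\big(\lambda s(1+O(su)),\ \lambda^{-1}u(1+O(su))\big).$$
Together with \eqref{eq:box}, this shows that along a sojourn of length $n$
\begin{equation}\label{eq:su}
s_k=\lambda^ks_0\big(1+O(n\theta^n)\big),\qquad u_k=\lambda^{n-k}u_n\big(1+O(n\theta^n)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:c}]
For $\omega\in C^3_0(X)$ put $\tilde\omega=\omega-\int\omega\,d\mu_+$, and let $\Omega(x)$ be the integral of $\tilde\omega$ along the orbit segment from $x$ to $Tx$. Since $\Omega(o)=0$, the integral of $\tilde\omega$ along $\Gamma_+$ from $T^{-j}z$ to $T^jz'$ converges as $j\to+\infty$. Denote the limit by $L_+(\omega)$, and define $L_-(\omega)$ in the same way using $\mu_-$ and $\Gamma_-$. Let
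$$\cH=\Big\{\omega\in C^3_0(X):\int\omega\,d\mu_+=\int\omega\,d\mu_-,\ L_+(\omega)=L_-(\omega)=0\Big\}.$$
Bump functions at $o$ and $z_\pm$ show that the three conditions are independent.

Let $\omega\in\cH$. We first remove from $\Omega$ its values on the axes. Define
$$v(s,u)=-\sum_{k\ge0}\Omega(\lambda^ks,0)+\sum_{k\ge1}\Omega(0,\lambda^ku).$$
The $C^3$ function $\Omega-v\circ T+v$ vanishes on both axes. It can therefore be written as $su\,\chi(s,u)$, with $\|\chi\|_{C^1}\le C\|\omega\|$. By \eqref{eq:su}, the integral of $\tilde\omega$ along a sojourn is
\begin{equation}\label{eq:soj}
v(x_n)-v(x_0)+\chi(o)\,s_0u_n\,n\lambda^n+O(\|\omega\|\lambda^n).
\end{equation}
For $x\in V$, let $W(x)$ be the integral of $\tilde\omega$ along the transition starting at $x$, plus $v(x)-v(Gx)$. Then $W(z)=L_+(\omega)=0$. If the transition joins sojourns of lengths $n$ and $n'$, then \eqref{eq:good} and \eqref{eq:su} give
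\begin{equation}\label{eq:tr}
|W(x)|\le C\|\omega\|(\lambda^n+\lambda^{n'}).
\end{equation}
The constants in \eqref{eq:soj} and \eqref{eq:tr} do not increase when $V$ is made smaller.

Define the continuous linear form $c_+(\omega)=-\chi(o)s(z')u(z)$, and similarly $c_-(\omega)$. Consider functions supported in a small flow box along $\cO_+$, for which $\Omega$ is a multiple of $su$ times a cutoff function. They vanish on $Y$, so they lie in $\cH$, and they give $c_+$ any prescribed value without affecting $c_-$. The same is true on the other side. Hence there is an open ball $\cB\subseteq\cH$ on which $c_\pm\ge1$ and $c_+/c_-\in I$, where $I$ is given by Lemma \ref{lem:sign} with $\kappa=\lambda$.

Let $\omega\in\cB$. Split each $W(x)$ between the two adjacent sojourns, in proportion to the two terms of \eqref{eq:tr}. The contribution of an inner sojourn to the integral of $-\tilde\omega$ is then
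\begin{equation}\label{eq:inner}
c_+(\omega)\,n\lambda^n\Big(1+O\big(1/n+|x_0-z'|+|x_n-z|\big)\Big).
\end{equation}
If $V$ is small, inner sojourns are long. We fix $V$ so that the error term in \eqref{eq:inner} is less than $1/2$ for all $\omega\in\cB$. We then choose $\Psi$ as in Section \ref{ss:code}. Note that $1-\Psi\in\cH$.

Consider $\phi=1-\Psi+\e\omega$, so that $\Phi=\Psi-\e\tilde\omega$. Let $E_j$ be the integral of $\Psi$ along the $j$th sojourn and, if it is good, along the following transition. For an inner sojourn add $\e$ times \eqref{eq:inner}. All the remaining terms come from bad transitions and the sojourns next to them, and we collect them in the numbers $B_j$. For a bad transition of duration $d$ this gives $B_j\ge c(1+d)-C\e(1+d)$, by \eqref{eq:bad}. Thus (A1) holds, and so does (A2) when $\e$ is small. For small $\e$ we also have $\beta>0$, and $\Phi\ge1/2$ on the orbits which miss $S$.

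When the $j$th sojourn is inner and $n_j^*$ is large, the orbit stays close to $Y$ during the $j$th letter and $\Psi$ contributes nothing to $E_j$. Hence (A3) follows from \eqref{eq:inner} and \eqref{eq:good}. We conclude that $\phi$ is admissible with profile $\e c_\pm(\omega)n\lambda^n$. By Corollary \ref{cor:osc} the set $\cU=1-\Psi+\e\cB$ has the required property.
\end{proof}

\subsection{Arbitrary dimension}
In higher dimension the leading interaction between two excursions may change sign with $n$, for instance when $D_oT$ has non-real eigenvalues. We eliminate it by finitely many linear conditions and use Lemma \ref{lem:zeta} to put a positive interaction in its place.

Choose integers $m$ and $r$ such that
\begin{equation}\label{eq:mr}
\theta^{2m}\le\theta e^{-2\Lambda}\qquad\text{and}\qquad\theta^{r-2m}\le e^{-8m\Lambda},
\end{equation}
and carry out Section \ref{ss:code} in a $C^r$ normal form. For $\omega\in C^r_0(X)$, let $\Omega(x)$ now be the integral of $\omega$ from $x$ to $Tx$. For $x$ near $z$, let $W_k(x)$ be the integral of $\omega$ along the orbit segment from $T^{-k}x$ to $T^kGx$. Our first condition is
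\begin{equation}\label{eq:jet1}
D^i\Omega(o)=0\quad\text{for }0\le i<r.
\end{equation}
It implies that $\|D^i\Omega(x)\|\le C\|\omega\||x|^{r-i}$. If $|x-z|\le ce^{-2\Lambda k}$, then for $j\le k+1$ the points $T^{-j}x$ and $T^jGx$ lie in $B$ and are within $C\theta^j$ of $o$. The derivatives of order $i\ge1$ of these iterates are at most $Ce^{i\Lambda j}$. For such $x$, and for $0\le i\le2m$, the chain rule gives
\begin{equation}\label{eq:incr}
\|D^i(W_{k+1}-W_k)(x)\|\le C\|\omega\|\theta^{(r-2m)k}e^{2m\Lambda k}\le C\|\omega\|e^{-6m\Lambda k}.
\end{equation}
In particular $D^iW_k(z)$ converges, and the limit depends continuously on $\omega$. Our second condition is
\begin{equation}\label{eq:jet2}
\lim_{k\to+\infty}D^iW_k(z)=0\quad\text{for }0\le i<2m.
\end{equation}
Let $\cH_0\subseteq C^r_0(X)$ be defined by \eqref{eq:jet1}, \eqref{eq:jet2} and their analogues on the side $-$. It is a closed linear subspace of finite codimension.

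\begin{lemma}\label{lem:flat}
Let $\omega\in\cH_0$ and let $V$ be small. Consider a good transition of a coded orbit, starting at $x\in V$. The integral of $\omega$ from the middle of the preceding sojourn to the middle of the following one has absolute value at most
$$C\|\omega\|\big(|s(x)|^{2m}+|u(Gx)|^{2m}\big).$$
Here the middle of a sojourn $x_0,\dots,x_n$ is the point $x_{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
Let $d=|x-z|$ and $k=\lfloor\log(1/d)/(3\Lambda)\rfloor$. Both sojourns have length at least $\Lambda^{-1}\log(1/d)-C\ge2k+2$. By \eqref{eq:box} and \eqref{eq:jet1}, the integral in question differs from $W_k(x)$ by at most $C\|\omega\|\theta^{rk}\le C\|\omega\|d^{2m}$.

By \eqref{eq:incr} and \eqref{eq:jet2}, the derivatives of $W_k$ at $z$ of order less than $2m$ are at most $C\|\omega\|e^{-6m\Lambda k}\le C\|\omega\|d^{2m}$. Also by \eqref{eq:incr}, $\|D^{2m}W_k\|\le C\|\omega\|$ on the segment from $z$ to $x$. Taylor's formula gives $|W_k(x)|\le C\|\omega\|d^{2m}$, and we conclude with \eqref{eq:good}.
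\end{proof}

\begin{proof}[Proof of Theorem \ref{main:b}]
Let $\kappa=|\lambda|^2$, and choose $c_\pm>0$ with $c_+/c_-\in I$. Let $\zeta$ be given by Lemma \ref{lem:zeta} for the point $z'$. By the choice made in Section \ref{ss:code}, this lemma applies on both sides with the same $\lambda$. Take a non-negative $C^r$ function $\Psi_+$, supported in a short flow box just after a neighborhood of $\overline V$, whose integral along the transition starting at $x\in V$ is
\begin{equation}\label{eq:well}
c_+|\zeta(x)|^2+|s(x)|^{2m}+|u(Gx)|^{2m}.
\end{equation}
It vanishes along all sojourns. Define $\Psi_-$ in the same way, and set
$$\phi_0=1-\Psi-\Psi_+-\Psi_-,\qquad\cH=\phi_0+\cH_0.$$
Let $\phi=\phi_0+\omega$, where $\omega\in\cH_0$ has small norm. Then $\beta=1$ and $\Phi=\Psi+\Psi_++\Psi_--\omega$. In particular $\Phi\ge1/2$ on the orbits which miss $S$.

Cut the integral of $\omega$ along a coded orbit at the middles of the sojourns. By Lemma \ref{lem:flat}, the piece around a good transition only multiplies the last two terms of \eqref{eq:well} by a factor in $[1/2,2]$. We assign the first two terms to the preceding sojourn and the last one to the following sojourn. Adding the integral of $\Psi$ along the sojourn and, if it is good, along the following transition, we obtain numbers $E_j\ge0$. The remaining terms go into $B_j$. The integral of $\omega$ over half a sojourn is $O(\|\omega\|)$. Hence (A1) holds, and (A2) follows from \eqref{eq:bad}.

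For an inner sojourn $x_0,\dots,x_n$ we have $E_j\ge\frac12|s_n|^{2m}\ge ce^{-2m\Lambda n}$, by \eqref{eq:box}. If moreover $n_j^*$ is large, $\Psi$ does not contribute, and
$$E_j=c_+|\zeta(x_n)|^2+O(\theta^{2mn})=c_+\kappa^n\big(1+O(n^C\theta^{n_j^*})\big).$$
Here we used Lemma \ref{lem:zeta}, \eqref{eq:good} and \eqref{eq:mr}. This proves (A3).

Thus all the potentials in a neighborhood $\cU$ of $\phi_0$ in $\cH$ are admissible, with the same profile $c_\pm\kappa^n$. The theorem follows from Proposition \ref{prop:sel}, Lemma \ref{lem:sign} and Corollary \ref{cor:osc}, with $\rho=1/\kappa$.
\end{proof}

\subsection{Analytic potentials and families}\label{ss:an}
Write $\cH=\mathcal L^{-1}(\mathbf y)$, where $\mathcal L:C^r_0(X)\to\R^d$ is a continuous linear surjection.

\begin{proof}[Proof of Theorem \ref{main:a}]
We show that every dense linear subspace $\mathcal D$ of $C^r_0(X)$ meets $\cU$. Since $\mathcal L(\mathcal D)$ is a dense subspace of $\R^d$, there is a linear right inverse $\mathcal R:\R^d\to\mathcal D$ of $\mathcal L$. If $\phi_n\in\mathcal D$ converges to $\phi\in\cU$, then $\phi_n-\mathcal R(\mathcal L\phi_n-\mathbf y)$ belongs to $\mathcal D\cap\cH$ and also converges to $\phi$. It lies in $\cU$ for large $n$.

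Real-analytic functions are dense in the strong $C^r$ topology (see \cite[Chapter 2, Section 5]{hi}), so those in $C^r_0(X)$ form a dense subspace. If $X$ is compact, so do the finite sums of eigenfunctions of the Laplacian.
\end{proof}

\begin{corollary}\label{cor:fam}
In the space of continuous maps $[-1,1]^d\to C^r_0(X)$ with the uniform topology, there is a non-empty open set of families, each of which contains a potential with no zero temperature limit. For surfaces one can take $r=d=3$.
\end{corollary}

\begin{proof}
Take $\phi\in\cU$ and consider the family $\mathbf a\mapsto\phi+\e\mathcal R(\mathbf a)$, with $\e$ small. By Brouwer's theorem every nearby family meets $\cH$. It does so close to $\phi$, hence in $\cU$.
\end{proof}

\subsection{The doubling map}
The proof of Proposition \ref{prop:sel} uses only the coding, properties (C1)--(C3) and the conclusions of Theorem \ref{thm:rv}. It applies to a map if integrals along orbits are replaced by sums.

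\begin{proof}[Proof of Theorem \ref{main:d}]
Let $f(x)=2x$. We work with bi-infinite orbits, which changes neither the invariant measures nor their entropies. Take $\cO_\pm=\pm\cO$, $q=3$, $T=f^3$ and $\theta=1/8$. Let $\Gamma_+$ and $\Gamma_-$ be the orbits with binary itineraries
$$\cdots(001)(001)\,0\,(001)(001)\cdots\qquad\text{and}\qquad\cdots(110)(110)\,11\,(110)(110)\cdots.$$
Their delays are $1$ and $2$ modulo $3$. Let $S_\pm$ be small intervals centered at $o_\pm=\pm1/7$, with coordinate $u=x-o_\pm$. Define $z_\pm$, $V_\pm$, sojourns, transitions and $\Psi$ as in Section \ref{ss:code}. Now $z'_\pm=o_\pm$, and $G=f^{\ell_\pm}$ on $V_\pm$. We use the binary word of a bad transition in place of its homotopy class. Then \eqref{eq:bad} and (C1)--(C3) hold.

Define $\cH\subseteq C^2(\R/\Z)$, $\tilde\omega$ and $\Omega$ as in the proof of Theorem \ref{main:c}, and let $\omega\in\cH$. The function $v(u)=\sum_{k\ge1}\Omega(8^{-k}u)$ satisfies $\Omega=v\circ T-v$ on $S_+$, so sojourns contribute only boundary terms. A good transition starting at $x\in V$ contributes
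$$W(x)=\sum_{0\le i<\ell_+}\tilde\omega(f^ix)+v(x)-v(Gx),$$
and $W(z)=L_+(\omega)=0$. If the following sojourn is $x_0,\dots,x_n$, then $x-z=2^{-\ell_+}8^{-n}u(x_n)$. We assign $-W(x)$ to this sojourn. When it is inner,
$$-W(x)=c_+(\omega)\,8^{-n}\big(1+O(8^{-n}+|x_n-z|)\big),\qquad c_+(\omega)=-2^{-\ell_+}W'(z)u(z),$$
uniformly on bounded sets of $\omega$ where $c_+\ge1$. Moreover $|x_n-z|\le C8^{-n'}$, where $n'$ is the length of the next sojourn.

Functions supported near $z_\pm$ and vanishing at $z_\pm$ belong to $\cH$, and they give $c_\pm$ arbitrary values. We can therefore choose $\cB$, $V_\pm$, $\Psi$ and $\e$ as in the proof of Theorem \ref{main:c}, with $\kappa=1/8$. Every potential $1-\Psi+\e\omega$ with $\omega\in\cB$ is then admissible with profile $\e c_\pm(\omega)8^{-n}$, and Corollary \ref{cor:osc} applies. Trigonometric polynomials are dense in $C^2(\R/\Z)$, so the arguments of Section \ref{ss:an} give the last assertion. They also give Corollary \ref{cor:fam} for the doubling map, with $r=2$ and $d=3$.
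\end{proof}

\end{document}
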